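\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thm*}{Theorem}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\DeclareMathOperator{\Pf}{Pf}

\title{\textbf{Pfaffian representations of cubic threefolds\\ from pairs of skew lines}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Comaschi proved that every complex cubic form in five variables is the Pfaffian of a
$6\times 6$ skew-symmetric matrix of linear forms. Her proof goes through Ulrich sheaves,
elliptic quintics and the classification of singular cubic threefolds. We give a short proof
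that treats all cubics at once. It uses two skew lines on the cubic, a formula for the
Pfaffian of a block matrix, and the implicit function theorem.
\end{abstract}

\section*{Introduction}

Let $F\in\CC[X_0,\dots,X_n]$ be a nonzero cubic form and $X\subset\PP^n$ the hypersurface
that it defines. A \textit{Pfaffian representation} of $X$ is a $6\times 6$ skew-symmetric
matrix $M$ of linear forms with $\Pf(M)=F$. Deciding which cubics have one is a case of the
old question of writing a form, or a power of it, as a determinant.

For cubic surfaces a representation always exists (\cite{Be}, \cite{FM}; see \cite{Ta},
\cite{Os} for explicit constructions). For threefolds, existence was established for a general
cubic by Adler and Ramanan \cite{AR}, and for all smooth cubics by Beauville \cite{Be}, who
built on the work of Markushevich and Tikhomirov \cite{MT}. The singular case is due to
Comaschi \cite{Co}. She treats cones and non-normal cubics separately. On each remaining cubic
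she constructs an elliptic quintic, using Segre's classification of singular cubic threefolds
and the geometry of their hyperplane sections. The Serre correspondence turns this curve into
an Ulrich sheaf, whose resolution is the required matrix.

The purpose of this note is to give a direct proof of her theorem.

\begin{thm*}[Theorem \ref{main}]
Every cubic threefold in $\PP^4$ has a Pfaffian representation.
\end{thm*}

The cubic may be singular, reducible or non-reduced, and the proof makes no distinction between
these cases. It has two steps:
\begin{itemize}
\item A cubic threefold containing two skew lines is Pfaffian (Theorem \ref{lines-pf}).
\item Every cubic threefold contains two skew lines (Proposition \ref{skew}).
\end{itemize}
For the first step, let $W$ be the vector space of cubic forms vanishing on two given skew
lines. We write down an affine space of skew-symmetric matrices which the Pfaffian maps into
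$W$, and a point $M_0$ of it, with $\Pf(M_0)=0$, at which this map is a submersion. All small
elements of $W$ are then Pfaffians, and by rescaling so are all elements of $W$. The argument
remains valid over any algebraically closed field (Remark \ref{fields}). The intermediate
statements of \cite{Co}, on elliptic quintics and on locally free Ulrich sheaves, are neither
used nor reproved.

The link between pairs of lines and Pfaffians is known. For smooth $X$, Druel \cite{Dr} showed
that the sheaves $\mathcal I_L\oplus\mathcal I_{L'}$, with $L,L'\subset X$ lines, lie on the
boundary of the moduli space of the rank 2 bundles that give Pfaffian representations. The
matrix $M_0$ occurs in the classification of skew-symmetric matrices with vanishing Pfaffian by
Comaschi \cite{Co2} and by B\"ohning and von Bothmer \cite{BB}. The work closest to ours is
that of B\"ohning, von Bothmer and Buhr. In the proof of \cite[Theorem 2.1]{BBB}, where $M_0$
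is the matrix of type (b), they observe that for $F\in W$ the equation
$\Pf(M_0+\epsilon M_1)=\epsilon F$ can be solved modulo $\epsilon^2$. They deduce that
$([M_0],[F])$ is a limit of pairs $([M],[\Pf(M)])$, in which the cubic is allowed to vary. What
we add is a linear condition on the perturbation, imposed on one row and one column of a
$3\times3$ block, that yields an exact solution for the given cubic $F$.

Section 1 recalls two standard facts, with their proofs. Section 2 contains the construction of
a Pfaffian representation from two skew lines. In Section 3 we find the lines and deduce the
theorem.

\section{Preliminaries}

\subsection{The Pfaffian of a block matrix}

Vectors of length 3, and rows and columns of $3\times 3$ matrices, are indexed by $0,1,2$.
Given column vectors $a,b$ and a $3\times3$ matrix $B$ over a commutative ring, put
$$
[a]=\begin{pmatrix}0&a_2&-a_1\\-a_2&0&a_0\\a_1&-a_0&0\end{pmatrix},
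\qquad
M(a,B,b)=\begin{pmatrix}[a]&B\\-B^T&[b]\end{pmatrix}.
$$

\begin{prop}\label{block}
$\Pf M(a,B,b)=a^TBb-\det B$.
\end{prop}

\begin{proof}
This is an identity between polynomials with integer coefficients, so we may take the entries
in $\CC$. Let $e_0,e_1,e_2,f_0,f_1,f_2$ be the standard basis of $\CC^6$, and write products in
the exterior algebra by juxtaposition. The matrix $M=M(a,B,b)$ corresponds to the bivector
$\omega=\alpha+\beta+\gamma$, where
$$
\alpha=a_0e_1e_2+a_1e_2e_0+a_2e_0e_1,\qquad
\beta=\sum_{i,j}B_{ij}e_if_j,\qquad
\gamma=b_0f_1f_2+b_1f_2f_0+b_2f_0f_1 .
$$
By definition $\omega^3/6=\Pf(M)\,v$, with $v=e_0e_1e_2f_0f_1f_2$. Only terms with three $e$'s
and three $f$'s survive, so $\omega^3/6=\alpha\beta\gamma+\beta^3/6$. Finally
$\alpha\beta\gamma=(a^TBb)\,v$ and $\beta^3/6=(\det B)\,e_0f_0e_1f_1e_2f_2=-(\det B)\,v$.
\end{proof}

\subsection{Lines on cubic hypersurfaces}

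The following is classical; for (i) see \cite[Chapter I, \S 6.4]{Sh}. No smoothness or
irreducibility is assumed.

\begin{prop}\label{lines}
\textup{(i)} Every cubic surface in $\PP^3$ contains a line.

\textup{(ii)} Every point of a cubic threefold $X\subset\PP^4$ lies on a line contained in $X$.
\end{prop}

\begin{proof}
(i) The pairs consisting of a line and a cubic surface containing it form a $\PP^{15}$-bundle
over the Grassmannian of lines, hence an irreducible projective variety of dimension 19. If its
projection to the space $\PP^{19}$ of cubic surfaces were not onto, every nonempty fibre would
have positive dimension. But the surface $X_0^3=X_1X_2X_3$ contains only the three lines in the
plane $X_0=0$: on any other line, unique factorization would make $X_1,X_2,X_3$ all
proportional to $X_0$.

(ii) If the point is $[1:0:0:0:0]$, the equation of $X$ is $X_0^2F_1+X_0F_2+F_3$, with $F_d$ a
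form of degree $d$ in $X_1,\dots,X_4$. The three forms $F_d$ have a common zero $y\in\PP^3$,
and the line joining the point to $[0:y]$ lies in $X$.
\end{proof}

\section{Pfaffian representations and pairs of skew lines}

\begin{thm}\label{lines-pf}
Let $F\in\CC[X_0,\dots,X_4]$ be a cubic form vanishing on two disjoint lines
$L,L'\subset\PP^4$. Then $F$ is the Pfaffian of a $6\times 6$ skew-symmetric matrix of linear
forms.
\end{thm}

\begin{proof}
Choose coordinates so that $L=\{a=0\}$ and $L'=\{b=0\}$, where
$$
a=(X_0,X_1,X_2)^T,\qquad b=(X_0,X_3,X_4)^T .
$$
We consider two finite-dimensional vector spaces:
\begin{itemize}
\item $W$, the space of cubic forms vanishing on $L\cup L'$;
\item $U$, the space of $3\times3$ matrices $B$ of linear forms such that column $0$ of $B$
vanishes on $L$ and row $0$ of $B$ vanishes on $L'$.
\end{itemize}
Explicitly, $B\in U$ means that $B_{i0}\in\langle X_0,X_1,X_2\rangle$ and
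$B_{0j}\in\langle X_0,X_3,X_4\rangle$ for all $i,j$.

Let $B\in U$. On $L$ the vector $a$ and a column of $B$ vanish, and on $L'$ the vector $b$ and
a row of $B$ vanish. Hence both $a^TBb$ and $\det B$ belong to $W$. By Proposition \ref{block}
we get a polynomial map
$$
\Phi\colon U\longrightarrow W,\qquad \Phi(B)=\Pf M(a,B,b)=a^TBb-\det B .
$$
It sends $0$ to $0$. Since $\det B$ is cubic in $B$, the differential of $\Phi$ at $0$ is
$B\mapsto a^TBb$.

This differential is surjective. Indeed, $W$ is spanned by the cubic monomials lying neither in
$\CC[X_1,X_2]$ nor in $\CC[X_3,X_4]$. Such a monomial either involves a variable from each of
the pairs $\{X_1,X_2\}$, $\{X_3,X_4\}$, or misses one of the pairs and is divisible by $X_0$.
It therefore appears in the following table, where $i,j\in\{1,2\}$.
$$
\begin{array}{l|l|c}
\text{monomial}&\text{variable }\ell&\text{position}\\ \hline
X_iX_{j+2}\,\ell&\text{any}&(i,j)\\
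X_iX_0\,\ell&X_0,\ X_1\text{ or }X_2&(i,0)\\
X_0X_{j+2}\,\ell&X_0,\ X_3\text{ or }X_4&(0,j)\\
X_0^2\,\ell&X_0&(0,0)
\end{array}
$$
In each case the matrix $B$ with $\ell$ in the given position and zeros elsewhere belongs to
$U$, and $a^TBb$ is the monomial.

By the implicit function theorem, $\Phi(U)$ contains a neighbourhood of $0$ in $W$. As
$F\in W$, there are $t\in\CC\setminus\{0\}$ and $B\in U$ with $\Pf M(a,B,b)=tF$. Dividing the
first row and the first column of $M(a,B,b)$ by $t$, we obtain a skew-symmetric matrix of
linear forms with Pfaffian $F$.
\end{proof}

\begin{rmk}
The matrix $M_0$ of the introduction is $M(a,0,b)$. The purpose of $U$ is to keep the error
term $\det B$ inside the image of the differential. Restricting to $U$ does not shrink that
image, because $a$ and $b$ share the entry $X_0$. The first-order computation alone would not
be enough. It applies equally to a cubic fourfold containing two disjoint planes, where the six
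entries of $a$ and $b$ are independent, and the general such fourfold is not Pfaffian (Tregub;
see the introduction of \cite{Au}).
\end{rmk}

\section{Existence of skew lines}

\begin{prop}\label{skew}
Every cubic threefold $X\subset\PP^4$ contains two disjoint lines.
\end{prop}

\begin{proof}
Suppose that any two lines of $X$ meet. By Proposition \ref{lines}(ii), $X$ contains two
distinct lines $L_1,L_2$. They meet at a point $p$ and span a plane $\Pi$. A hyperplane missing
$p$ either lies in $X$ or cuts it in a cubic surface, so by Proposition \ref{lines}(i) there is
a line $L_3\subset X$ with $p\notin L_3$. It meets $L_1$ and $L_2$ at distinct points, so
$L_3\subset\Pi$.

Since $\dim X=3$, there is a point of $X$ outside $\Pi$, and by Proposition \ref{lines}(ii) a
line $L_4\subset X$ through it. This line meets each of $L_1,L_2,L_3$, and has at most one
point in $\Pi$. Thus $L_1,L_2,L_3$ have a common point, contradicting $p\notin L_3$.
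\end{proof}

Proposition \ref{skew} shows that Theorem \ref{lines-pf} applies to every cubic form in five
variables. We have therefore proved:

\begin{thm}\label{main}
Every cubic threefold in $\PP^4$ has a Pfaffian representation. \qed
\end{thm}

\begin{rmk}
The theorem for cubic surfaces was not used. It follows by regarding a cubic form in
$X_0,\dots,X_3$ as a form in five variables and setting $X_4=0$ in the resulting matrix.
\end{rmk}

\begin{rmk}\label{fields}
Theorem \ref{main} holds over every algebraically closed field $k$, skew-symmetric matrices
being understood to have zero diagonal. Only the appeal to the implicit function theorem needs
rewording. As its differential at $0$ is surjective, the morphism $\Phi$ is smooth, hence open,
on a Zariski neighbourhood of $0$. So $\Phi(U)$ contains a Zariski neighbourhood of $0$ in $W$,
and therefore contains $tF$ for all but finitely many $t\in k$.
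\end{rmk}

\end{document}
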